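\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\MM}{\mathcal M}
\newcommand{\BM}{\overline{\mathcal M}}
\newcommand{\CC}{\mathcal C}
\newcommand{\EE}{\mathcal E}
\newcommand{\OO}{\mathcal O}
\newcommand{\BEff}{\overline{\operatorname{Eff}}}
\newcommand{\irr}{\operatorname{irr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\BX}{\overline X}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbZ}{\mathbb Z}

\title{Extremal effective divisors of general type in $\BM_{1,n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
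For every $n\geq 4$ we construct rigid divisors in $\BM_{1,n}$ that span extremal rays of the pseudoeffective cone and are varieties of general type. The least genus of a family of curves covering such a divisor can be arbitrarily large. In particular, the extremal divisors of $\BM_{1,n}$ have infinitely many birational types.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:intro}

An irreducible divisor in the moduli space $\BM_{g,n}$ of stable pointed curves is \emph{extremal} if its class spans an extremal ray of the pseudoeffective cone $\BEff(\BM_{g,n})$. It is \emph{rigid} if none of its multiples moves. The cone is now known to be non-polyhedral in many cases, see e.g.~\cite{CC, M1, CLTU, M2}, so one would like to know how complicated its extremal divisors can be.

In genus one the basic examples are due to Chen and Coskun \cite{CC}. For $n\geq 3$ and coprime integers ${\bf a}=(a_1,\ldots,a_n)$ with sum zero, the condition $\sum a_ip_i\sim 0$ on $(E;p_1,\ldots,p_n)$ defines an extremal and rigid divisor $D_{\bf a}\subset\BM_{1,n}$. Chen and Patel \cite[Theorem 1.1]{CP} proved that for $n\geq 6$ there are further non-boundary extremal divisors. Their examples come from Brill-Noether and Gieseker-Petri divisors in higher genus, and they are finite in number for each $n$.

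The $D_{\bf a}$ are infinitely many, but their geometry is uniform: for fixed $E$ each is birational to an abelian variety covered by elliptic curves. One may therefore ask \emph{whether the extremal divisors of $\BM_{1,n}$ have bounded geometry for fixed $n$}. This would be the case, for instance, if they formed finitely many orbits under birational automorphisms. We show that boundedness fails as soon as $n\geq 4$.

\begin{theorem}
\label{thm:main}
Let $n\geq 4$ and $g\geq 1$. There is an extremal and rigid irreducible divisor in $\BM_{1,n}$ which is of general type and is not covered by curves of geometric genus at most $g$.

In particular, for every $n\geq 4$ the cone $\BEff(\BM_{1,n})$ has infinitely many extremal rays spanned by pairwise non-birational divisors of general type.
\end{theorem}

The divisors are described in Theorems~\ref{thm:four} and~\ref{thm:many}. Boundary divisors, the $D_{\bf a}$, and pullbacks under forgetful maps are all covered by curves of genus at most one, so our divisors are not birational to any of them. The range of $n$ is optimal, because $\BM_{1,3}$ has no extremal divisor of general type (Remark~\ref{rem:three}). We do not determine the whole cone for any $n\geq 4$.

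The construction starts from a rational fibration of $\BM_{1,4}$ by complete curves of large genus. From it and the group law we obtain many fibrations of $\BM_{1,n}$ by curves. The fibers that pass through the locus where three given marked points collide sweep out a divisor, and they meet this divisor negatively. Extremality then follows from the moving curve criterion, as in \cite{CC, CP}. To bound the canonical class of the divisor from below, we first add a level structure and use the variation of the fibers in moduli. We then control the ramification of the level cover by a height estimate, which applies because the elliptic curve over our divisor carries a point whose height is very small.

Three ingredients have earlier sources. The surface in Section~\ref{sec:fibration} is a double cover of the blown-up symmetric square of an elliptic curve. Fuentes Garc\'ia \cite{FG} found infinitely many negative curves on the latter, and Laface and Ugaglia \cite{LU} studied it through an anticanonical rational quotient, as we do. Our fiber classes correspond to sums of two consecutive curves in their list. The comparison with stable models in Proposition~\ref{prop:log} goes back to Viehweg \cite{V}. The averaging of local heights in Lemma~\ref{lem:height} is the method of Elkies and of Hindry and Silverman \cite{HS}.

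Section~\ref{sec:prelim} fixes notation and gives the extremality criterion. Section~\ref{sec:fibration} constructs the fibration, and Section~\ref{sec:canonical} contains the estimates for the canonical class. Theorem~\ref{thm:main} is proved for $n=4$ in Section~\ref{sec:four} and for $n\geq 5$ in Section~\ref{sec:many}.

\section{Preliminaries on moduli spaces of curves}
\label{sec:prelim}

We work over $\bbC$. Birational notions refer to coarse moduli spaces, and a \emph{model} of a variety is a smooth projective variety birational to it. For $\bbQ$-divisors we write $G\preceq G'$ if $G'-G$ is $\bbQ$-linearly equivalent to an effective $\bbQ$-divisor. The polar divisor of a rational function $\varphi$ is $(\varphi)_\infty$.

A variety is \emph{covered by curves of genus at most $g$} if a very general point lies on an irreducible curve of geometric genus at most $g$. This property is birational, and it means that such curves form a covering family. If $\Gamma$ is a general member of such a family on a model $V$, the ramification formula for the total space of the family gives
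\begin{equation}
\label{eq:cover}
K_V\cdot\Gamma\leq 2g-2.
\end{equation}

Let $\lambda$ be the Hodge class. The boundary of $\BM_{1,n}$ consists of $\Delta_{\irr}$ and the divisors $\Delta_{0;I}$, with classes $\delta_{0;I}$, where the points labeled by $I$ lie on a rational tail. Let $\EE^{n-1}$ be the $(n-1)$-fold fiber power of the universal elliptic curve over $\MM_{1,1}$. Contracting rational tails and taking $p_1$ as the origin gives a proper birational morphism
$$\rho:\BM_{1,n}\setminus\Delta_{\irr}\to\EE^{n-1}.$$
It maps $\Delta_{0;I}$ onto the diagonal $Z_I$ where the points labeled by $I$ coincide. The fiber of $\rho$ over a general point of $Z_I$ lies in $\Delta_{0;I}$.

By \cite[Lemma 4.1]{CC}, an irreducible divisor $D$ is extremal and rigid if there is an irreducible curve $\Gamma$ with $\Gamma\cdot D<0$ whose deformations cover a dense subset of $D$. We use this in the following form.

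\begin{lemma}
\label{lem:extremal}
Let $|I|=3$, and let $U\subset\EE^{n-1}$ be an open subscheme meeting $Z=Z_I$. Let $h:\rho^{-1}(U)\to Y$ be a proper morphism to a smooth variety of dimension $n-1$. Suppose that near a general point of $Z$ the map $h$ descends to a smooth morphism $\bar h$ on $U$, and that $\bar h|_Z$ is unramified there. Let $Y_0\subset Y$ be the closure of $\bar h(Z)$.

Then exactly one component of $\bar h^{-1}(Y_0)$ contains the general point of $Z$. The closure $D\subset\BM_{1,n}$ of its strict transform is an extremal and rigid divisor.
\end{lemma}

\begin{proof}
The variety $Y_0$ is a divisor in $Y$. For general $z\in Z$ it is smooth at $\bar h(z)$, and $Z\to Y_0$ is \'etale at $z$. Hence $\bar h^{-1}(Y_0)$ is a smooth hypersurface near $z$, which proves the first claim.

Let $\Gamma_z\subset\rho^{-1}(U)$ be the closure of the strict transform of the component through $z$ of the fiber of $\bar h$. It is a complete curve because $h$ is proper. It meets $\Delta_{0;I}$ without being contained in it, and these curves cover a dense subset of $D$. On $\rho^{-1}(U)$ write
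$$h^*Y_0=aD+b\Delta_{0;I}+R,$$
where $a,b>0$ and $R$ is effective and does not contain $D$. For general $z$ we have $\Gamma_z\cdot h^*Y_0=0$ and $\Gamma_z\cdot R\geq 0$. Therefore $\Gamma_z\cdot D<0$.
\end{proof}

\section{Fibering $\BM_{1,4}$ by curves}
\label{sec:fibration}

On $\EE^3$ we use the coordinates $(t,u,v)=(p_2,p_3,p_4)$. Away from the zero section, $\rho$ is the blowup of the four disjoint diagonals $Z_I$ with $|I|=3$. Only two of them meet the locus $t\neq 0$, namely
$$Z_{\{1,3,4\}}=\{u=v=0\},\qquad Z_{\{2,3,4\}}=\{u=v=t\}.$$

Let $(E;0,t)$ be the geometric generic point of $\MM_{1,2}$. Then $E$ has no complex multiplication and $t$ is not torsion. The fiber $S$ of $\BM_{1,4}\to\BM_{1,2}$ over this point is the blowup of $E\times E$ at $(0,0)$ and $(t,t)$. We will obtain fibrations on $S$ from conic bundles on a rational surface.

Choose $\tau\in E$ with $2\tau=t$, and let $\wp:E\to\bbP^1$ be the quotient by $\pm1$. The map
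$$b\mapsto(\wp(b+\tau),\wp(b))$$
is given by two distinct pencils of degree two, so it embeds $E$ in $\bbP^1\times\bbP^1$ as a curve of bidegree $(2,2)$. Let $o_1,\ldots,o_4$ be the images of the points of $E[2]$. At each $o_i$ the curve is tangent to a fiber of the second projection.

Let $W$ be the blowup of $\bbP^1\times\bbP^1$ at each $o_i$ and at the infinitely near point in this tangent direction. Denote the total transforms of the exceptional curves by $e_i,e_i'$, and the fiber classes of the two projections by $\ell_1,\ell_2$. The strict transform $N$ of $E$ satisfies
$$N=-K_W=2\ell_1+2\ell_2-\sum_i(e_i+e_i'),\qquad N^2=0.$$
The restrictions of $\ell_1$, $\ell_2$ and $\sum(e_i+e_i')$ to $N\cong E$ are linearly equivalent to $2[-\tau]$, $2[0]$ and $8[0]$. Hence $\OO_N(N)=\OO_E(4[-\tau]-4[0])$ is not torsion.

\begin{lemma}
\label{lem:conic}
For every $m\geq 0$, the class
$$F_m=\frac{m(m+1)}{2}N+(m+1)\ell_1-m\ell_2$$
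is the fiber class of a morphism $W\to\bbP^1$ whose general fiber is a smooth rational curve.
\end{lemma}

\begin{proof}
We have $F_m^2=0$ and $F_m\cdot N=2$. Since $N$ is nef, $K_W-F_m$ is not effective, and Riemann-Roch gives $h^0(F_m)\geq 2$.

We claim that $F_m$ is nef. Otherwise $F_m\cdot C<0$ for an irreducible curve $C$, necessarily with $C^2<0$. By adjunction, $C$ is a $(-1)$-curve or a $(-2)$-curve.

Suppose $C$ is a $(-1)$-curve. Then $(F_m-2C)\cdot N=0$ and
$$(F_m-2C)^2=-4F_m\cdot C-4\geq 0.$$
By the Hodge index theorem, $F_m-2C$ is an integer multiple of the primitive class $N$. So the coefficients of $\ell_1$ and $\ell_2$ in $F_m$ are both even. This is impossible, since they are $(m+1)^2$ and $m^2$.

Suppose $C$ is a $(-2)$-curve. There are eight pairwise disjoint $(-2)$-curves $R_1,\ldots,R_8$, of classes $e_i-e_i'$ and $\ell_2-e_i-e_i'$. The degrees of $F_m$ on them are $0$ and $m+1$, so $C$ is none of these. Together with $N$ they span $N^\perp$ over $\bbQ$. Thus
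$$C=qN+\sum q_iR_i,\qquad q_i=-\tfrac12\,C\cdot R_i\leq 0.$$
The curves $C$ and $R_i$ are disjoint from $N$, and $\OO_N(N)$ is not torsion, so $q=0$. Then $-C$ is $\bbQ$-effective, which is absurd. The claim follows.

The moving part $M$ of $|F_m|$ now satisfies $0=F_m^2\geq F_m\cdot M\geq M^2\geq 0$. It therefore defines a fibration whose connected general fiber has class $qF_m$ for some $q>0$. The canonical degree of this fiber is $-2q$, so the fiber is rational and $q=1$.
\end{proof}

\begin{proposition}
\label{prop:fibration}
Let $g\geq 1$. There is a dense open set $B\subset\MM_{1,2}$ of curves without automorphisms such that its preimage $X\subset\BM_{1,4}$ admits a factorization
$$X\xrightarrow{\ f\ }T\longrightarrow B$$
of the forgetful map with the following properties.
\begin{enumerate}[label={\upshape(\roman*)}]
\item $T\to B$ is a smooth projective family of connected curves.
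\item The general fiber of $f$ is a smooth irreducible curve of genus $\gamma>\max(g,2)$.
\item The moduli map $T\dashrightarrow\MM_\gamma$ is generically finite onto its image.
\end{enumerate}
\end{proposition}

\begin{proof}
The map $(a,b)\mapsto(\tau+a+b,\tau+a-b)$ is an \'etale Galois cover of $E\times E$ of degree four. The preimages of $(0,0)$ and $(t,t)$ are the eight points $(\pm\tau+\zeta,\zeta)$ with $\zeta\in E[2]$. Blowing them up gives an \'etale Galois cover $S'\to S$.

These eight points are also the preimages of the $o_i$ under $\wp\times\wp$. In local coordinates at each of them, this map is $(x,y)=(\alpha,\beta^2)$. Since $F_m\cdot(e_i-e_i')=0$, the morphism of Lemma~\ref{lem:conic} factors through the blowup of $\bbP^1\times\bbP^1$ along the four ideals $(x^2,y)$. On $W$ such an ideal becomes $\OO(-e_i-e_i')$. On $S'$ it becomes the ideal of twice the exceptional curves over $o_i$. We obtain a morphism $S'\to\bbP^1$ whose general fiber $L$ has at most four components and has degree $m(m+1)$ on each of the eight exceptional curves.

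The covering group of $S'\to S$ acts by translations, so it preserves the numerical class of $L$. It therefore permutes the fibers of the Stein factorization, which descends to a fibration on $S$. Let $F$ be a connected general fiber on $S$, of genus $\gamma$. A component of $L$ is an \'etale cover of such a fiber of degree at most four, and the components of $L$ are numerically equivalent. Hence
$$2\gamma-2\geq\frac{1}{16}K_{S'}\cdot L=\frac{m(m+1)}{2}.$$
Take $m$ so large that $\gamma>\max(g,2)$. The curve $F$ has the same degree on the two exceptional curves of $S$, and by adjunction this degree is $\gamma-1\geq 2$.

The N\'eron-Severi group of $S$ is generated by the exceptional curves and the curves $u=0$, $v=0$, $u=v$. All are defined over $\bbC(\MM_{1,2})$. So the Galois conjugates of a fiber are again fibers, and the fibration is defined over $\bbC(\MM_{1,2})$. Spreading it out gives (i) and (ii).

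For (iii), note that the image in $E\times E$ of a smooth irreducible fiber is singular exactly at $(0,0)$ and $(t,t)$. The image therefore determines $t$ and the corresponding point of $T$. A fixed curve of genus $\gamma$ maps onto only countably many elliptic curves $E$, and it has countably many maps to $E\times E$ up to translation. Only finitely many translates of each image are singular at the origin. So the moduli map has countable, hence finite, fibers.
\end{proof}

For integers $k,l$ consider the automorphism of $\EE^3$ given by
$$\sigma_{k,l}(t,u,v)=\big(t+k(v-u),\ u+l(v-u),\ v+l(v-u)\big).$$
It fixes $Z_{\{1,3,4\}}$ and $Z_{\{2,3,4\}}$ pointwise. If $U_k\subset\EE^3$ is the open set where $(E;0,t+k(v-u))\in B$, then $\sigma_{k,l}$ lifts to a proper birational morphism
\begin{equation}
\label{eq:shear}
\sigma_{k,l}:\rho^{-1}(U_k)\to X.
\end{equation}
For $k=0$ this is an automorphism of $X$ over $B$.

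\section{Bounding the canonical class}
\label{sec:canonical}

From now on we fix $g$ and a fibration $f$ as in Proposition~\ref{prop:fibration}.

Let $V$ be a smooth projective variety and $E$ an elliptic curve over $\bbC(V)$. We write $j$ for its $j$-invariant, and $\Sigma$ for the reduced sum of the prime divisors of $V$ along which $E$ has bad reduction. For a nonzero point $Q\in E(\bbC(V))$ put
$$\phi(Q)=x(Q)^6/\Delta\in\bbC(V),$$
computed from a short Weierstrass equation with discriminant $\Delta$. This function does not depend on the equation.

Let $\psi$ be the cotangent class on $\BM_{\gamma,1}$. Let $\mu:X\dashrightarrow\BM_{\gamma,1}$ send a point to the fiber of $f$ through it, marked at that point. Choose a model $\BX$ of $X$ on which $\mu$ (to the coarse space), $j$, $\phi(t)$ and $\phi(u)$ are morphisms. Choose a divisor $A$ on $\BX$ such that
\begin{equation}
\label{eq:A}
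A-(j)_\infty-(\phi(t))_\infty-(\phi(u))_\infty\quad\text{is ample}.
\end{equation}
Then $A$ itself is ample.

The class $\mu^*\psi$ is big. Indeed, by Proposition~\ref{prop:fibration}(iii) and the Torelli theorem, $\lambda$ pulls back to a big class on a model of $T$. As $\psi$ has positive degree on the fibers of $f$, the class $\mu^*(\psi+c\lambda)$ is big for $c\gg0$. On the other hand, the Wronskian is a section of $\binom{\gamma+1}{2}\psi-\lambda$ that vanishes on a smooth curve only at its Weierstrass points \cite{Cu}. So $\mu^*\lambda\preceq\binom{\gamma+1}{2}\mu^*\psi$, and bigness follows. We can thus write
\begin{equation}
\label{eq:eps}
\mu^*\psi\sim_\bbQ\epsilon A+R
\end{equation}
with a rational number $\epsilon>0$ and $R$ effective.

Fix a dense open set $X^\circ$ of $X$ that is also open in $\BX$, avoids $R$ and the divisor $u=0$, and meets only smooth irreducible fibers of $f$.

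\begin{proposition}
\label{prop:log}
Let $V$ be a smooth projective variety and $\nu:V\to\BX$ a morphism whose image meets $X^\circ$. Let $h:V\dashrightarrow Y_0$ be a dominant map of relative dimension one. Assume the following.
\begin{enumerate}[label={\upshape(\alph*)}]
\item The map $f\circ\nu$ factors through $h$, and $\nu$ is nonconstant on the components of a general fiber of $h$.
\item The induced map $Y_0\dashrightarrow B$ is the composite of a dominant generically finite map $Y_0\dashrightarrow\MM_{1,d}$, for some $d\geq2$, and the forgetful map.
\end{enumerate}
Then, for the elliptic curve over $\bbC(V)$ pulled back from $B$, we have
$$\epsilon\,\nu^*A\preceq K_V+\Sigma.$$
\end{proposition}

\begin{proof}
First suppose, in place of (b), that a model of $Y_0$ carries a nonzero holomorphic form $\beta$ of top degree. We claim that
\begin{equation}
\label{eq:psi}
\nu^*\mu^*\psi\preceq K_V.
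\end{equation}
This inequality is preserved by generically finite pullback and by birational pushforward. By (a), we may therefore assume that $Y_0$ is smooth and projective, that $h$ is a morphism, and that the generic fiber of $h$ is the pullback of the fibers of $f$.

Choose $N>0$ such that $N\psi$ descends to a line bundle on the coarse space. Over the generic point of $Y_0$, multiplication by $\beta^N$ identifies the pullback of this bundle with $\omega_V^{\otimes N}$. It suffices to show that this identification has no pole along a prime divisor $G\subset V$ that does not dominate $Y_0$.

After blowing up, we may assume that $G$ dominates a divisor of $Y_0$, with local equation $\pi$. A finite extension of the local ring of this divisor gives a stable model $\CC$, with central fiber $\CC_0$. Extend the valuation $\ord_G$ to the function field of $\CC$. Let $\eta$ generate the relative dualizing sheaf of $\CC$, which is the pullback of $\psi$, near the center of the extended valuation.

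For a rational $N$-canonical form, the property of having a pole of order at most $N$ along a divisorial valuation is unchanged by finite field extensions. The form $\beta/\pi$ has at most a simple pole, so $\eta\wedge\beta/\pi$ is a local section of $K_\CC+\CC_0$. The pair $(\CC,\CC_0)$ is log canonical, so this form has at most a simple pole along the extended valuation. Hence, for a generator $s$ of $\nu^*\mu^*(N\psi)$ along $G$,
$$\ord_G(s\,\beta^N)\geq -N+N\ord_G(\pi)\geq 0.$$
This proves \eqref{eq:psi}.

Now assume (b). Adjoin the coordinates of the points of $E[7]$ to $\bbC(V)$ and to $\bbC(Y_0)$. Let $\widehat V$ and $\widehat Y_0$ be models of the resulting fields, with a morphism $p:\widehat V\to V$. By (b), $\widehat Y_0$ is generically finite over the $(d-1)$-fold fiber power of the universal elliptic curve of level $7$. The holomorphic top forms on a model of that variety are the cusp forms of weight $d+1$ for $\Gamma(7)$ \cite{Sh}, and there are nonzero ones. So \eqref{eq:psi} applies to $\widehat V\dashrightarrow\widehat Y_0$. Since $\nu(V)$ is not contained in $R$, \eqref{eq:eps} gives
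$$\epsilon\,p^*\nu^*A\preceq K_{\widehat V}.$$
The extension $\bbC(\widehat V)/\bbC(V)$ is unramified along every divisor of good reduction. Hence $p_*K_{\widehat V}\preceq(\deg p)(K_V+\Sigma)$, and pushing forward finishes the proof.
\end{proof}

To remove $\Sigma$ from this inequality, we show that it is negligible compared with the height of a large multiple of a point.

\begin{lemma}
\label{lem:height}
For every rational $\delta>0$ there is an integer $k_0$ with the following property. Let $V$ be a smooth projective variety, $E$ an elliptic curve over $\bbC(V)$, and $P\in E(\bbC(V))$ a non-torsion point. For $k\geq k_0$ put
$$L_k=(j)_\infty+(\phi(kP))_\infty.$$
Then $\Sigma\preceq\delta L_k$. If moreover $V$ is a curve and $\deg L_k<1/\delta$, then the pair $(E,P)$ has constant moduli.
\end{lemma}

\begin{proof}
For a prime divisor $G\subset V$, let $\Lambda_G$ be the N\'eron local height for the valuation $\ord_G$. For $Q\neq0$ consider the $\bbQ$-divisor $\Lambda(Q)=\sum_G\Lambda_G(Q)\,G$. Local heights are compatible with field extensions, so we may compute them over complete fields with algebraically closed residue field. We use the following standard facts, see \cite[Chapter III]{La} and \cite[Chapter VI]{Si}.
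\begin{enumerate}[label={\upshape(\roman*)}]
\item The divisor $12(\Lambda(aQ)-a^2\Lambda(Q))$ is the divisor of the function $\Psi_a(Q)^{12}/\Delta^{a^2-1}$, where $\Psi_a$ is the division polynomial. Thus $\Lambda(aQ)\sim_\bbQ a^2\Lambda(Q)$.
\item If $Q$ reduces to the identity component along $G$, then in a minimal equation
$$\Lambda_G(Q)=\tfrac12\max(0,-\ord_Gx(Q))+\tfrac1{12}\ord_G\Delta.$$
\item If the reduction has type $I_J$ and $Q$ meets the component $i\neq0$ in $\bbZ/J$, then $\Lambda_G(Q)=\frac J2B_2(i/J)$. Here $B_2$ is the periodic function equal to $x^2-x+\frac16$ on $[0,1]$.
\end{enumerate}
Applying (ii) and (iii) after semistable reduction gives
\begin{equation}
\label{eq:upper}
12\Lambda(Q)\leq(j)_\infty+(\phi(Q))_\infty,
\end{equation}
with equality along the divisors of good reduction.

Put $\eta=\min(1,\delta/2)$, choose an integer $N\geq 2/\eta^2$, and consider
$$\Theta=\frac1{N^2}\sum_{\substack{1\leq a,b\leq N\\ a\neq b}}\Lambda\big(12(a-b)P\big).$$
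We bound the coefficient $\Theta_G$ of $G$ in $\Theta$. If the reduction is good, then $\Theta_G\geq0$. If it is additive, the component group has order at most four and $\ord_G\Delta\geq2$. So $12P$ reduces to the identity component, and $\Theta_G\geq\frac1{12}$ by (ii).

Suppose the reduction has type $I_J$ with $J\geq1$, and let $12P$ meet the component $i$. The Fourier expansion of $B_2$ gives
$$\sum_{a,b=1}^NB_2\Big(\frac{(a-b)i}{J}\Big)=\frac1{\pi^2}\sum_{q\geq1}\frac1{q^2}\Big|\sum_{a=1}^Ne^{2\pi\sqrt{-1}\,qai/J}\Big|^2\geq\frac{N^2}{6J^2},$$
where we kept only the terms with $J\mid q$. The terms with $a=b$ on the left contribute $N/6$. By (ii) and (iii),
$$\Theta_G\geq\frac1{12J}-\frac J{12N},\qquad\text{hence}\qquad\frac{12}{\eta}\Theta_G+\eta J\geq\frac1{\eta J}+\frac{\eta J}{2}\geq1.$$

Since $j$ has a pole of order $J$ in the last case, the three cases together give
$$\Sigma\leq\frac{12}{\eta}\Theta+\eta\,(j)_\infty.$$
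By (i), $\Theta\sim_\bbQ ck^{-2}\Lambda(kP)$ with $0<c\leq144N^2$. Using \eqref{eq:upper}, we conclude that
$$\Sigma\preceq\Big(\eta+\frac{144N^2}{\eta k^2}\Big)L_k.$$
Choose $k_0$ so that this coefficient is at most $\delta$ for $k\geq k_0$. Then also $k^{-2}\leq\delta$.

Finally, let $V$ be a curve with $\deg L_k<1/\delta$. Then $\Sigma=0$, so $j$ is constant. Moreover $(\phi(P))_\infty=12\Lambda(P)$ has degree at most $k^{-2}\deg L_k<1$, so $\phi(P)$ is constant. The values of $j$ and $\phi(P)$ determine $(E,P)$ up to finitely many choices.
\end{proof}

\begin{proposition}
\label{prop:criterion}
Given positive rational numbers $\epsilon'$ and $C$, there is an integer $k_0=k_0(g,\epsilon',C)$ with the following property. Let $V,E,P$ be as in Lemma~\ref{lem:height}. Suppose that for some $k\geq k_0$ and some big divisor $H$ on $V$,
$$\epsilon'H\preceq K_V+\Sigma\qquad\text{and}\qquad L_k\preceq CH.$$
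Then $V$ is of general type. If $\Gamma$ is a very general member of a covering family of curves of genus at most $g$ on $V$, then $H\cdot\Gamma<4g/\epsilon'$, and $(E,P)$ has constant moduli along $\Gamma$.
\end{proposition}

\begin{proof}
Take $k_0$ from Lemma~\ref{lem:height} with $\delta=\epsilon'/(4gC)$. Then $\Sigma\preceq\frac{\epsilon'}2H$, so $\frac{\epsilon'}2H\preceq K_V$ and $K_V$ is big. By \eqref{eq:cover} we have $H\cdot\Gamma<4g/\epsilon'$, and hence $L_k\cdot\Gamma<1/\delta$. The point $P$ remains non-torsion on a very general $\Gamma$. Now apply the last part of Lemma~\ref{lem:height} to the normalization of $\Gamma$.
\end{proof}

\section{Constructing divisors in $\BM_{1,4}$}
\label{sec:four}

For an integer $l$, the points $(t,ls,(l+1)s)$ with $s\neq0$ form an irreducible hypersurface in $X$. These hypersurfaces are distinct, so all but finitely many meet $X^\circ$. Call such $l$ \emph{admissible}. For admissible $l$ and general $b=(E;0,t)\in B$, the map
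$$\theta_b:E\to T_b,\qquad s\mapsto f(t,ls,(l+1)s)$$
is nonconstant, because the fibers of $f$ that meet $X^\circ$ are irreducible of genus $\gamma>1$. Denote its degree by $M=M(l)$.

Fix an admissible $l$ and let $k$ be a prime. Using \eqref{eq:shear}, consider the proper morphism
$$h=f\circ\sigma_{k,l}:\rho^{-1}(U_k)\to T.$$
Let $Z=Z_{\{1,2,3\}}=\{(0,0,s)\}$. Its image under $\sigma_{k,l}$ is the surface
$$\{(ks,ls,(l+1)s)\}.$$
As $k$ varies, these surfaces are distinct irreducible divisors in the hypersurface above. So they meet $X^\circ$ for large $k$, and then $h$ descends to a smooth morphism $\bar h$ near a general point of $Z$. The restriction of $\bar h$ to $Z$ is unramified, because $Z\to B$ is multiplication by $k$.

Lemma~\ref{lem:extremal} now gives an extremal and rigid divisor $D_{k,l}\subset\BM_{1,4}$. It is birational to the family of fibers of $f$ over the closure $Y_0\subset T$ of $\bar h(Z)$.

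\begin{lemma}
\label{lem:birational}
If $k^2>M$, the map $Z\dashrightarrow Y_0$ is birational.
\end{lemma}

\begin{proof}
Two points of $Z$ with the same image lie over the same $b\in B$, so they have the form $s$ and $s+\zeta$ with $\zeta\in E[k]$. Since $k$ is prime, the triples $(E,s,\zeta)$ with $\zeta\in E[k]\setminus\{0\}$ form an irreducible surface. If the map were not birational, the equality $\theta_b(s)=\theta_b(s+\zeta)$ would hold on a dense open subset of this surface. Then for general $b$ the map $\theta_b$ would take the same value at $k^2>M$ points, which is impossible.
\end{proof}

\begin{theorem}
\label{thm:four}
Let $l$ be admissible. For all sufficiently large primes $k$, the extremal and rigid divisor $D_{k,l}\subset\BM_{1,4}$ is of general type and is not covered by curves of genus at most $g$.
\end{theorem}

\begin{proof}
Let $V$ be a model of $D_{k,l}$ on which $\sigma_{k,l}$ induces a morphism $\nu:V\to\BX$. It is birational onto its image, so $H=\nu^*A$ is big. The map $V\dashrightarrow Y_0$ satisfies the hypotheses of Proposition~\ref{prop:log} with $d=2$. Hence $\epsilon H\preceq K_V+\Sigma$.

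By Lemma~\ref{lem:birational}, the coordinate $s$ on $Z$ defines a non-torsion point $P\in E(\bbC(V))$. Its multiple $kP$ is the pullback by $\nu$ of the coordinate $t$ on $X$. So $L_k\preceq H$ by \eqref{eq:A}.

The constant $\epsilon$ is independent of $k$. Proposition~\ref{prop:criterion} therefore shows that $V$ is of general type for large $k$. It also shows that $(E,s)$ is constant along a very general member of any covering family of curves of genus at most $g$. Such a curve would be a general fiber of $V\dashrightarrow Y_0$. But these fibers have genus $\gamma>g$.
\end{proof}

\begin{remark}
\label{rem:three}
There is no analogue for $n=3$. Suppose $D\subset\BM_{1,3}$ is an extremal irreducible divisor of general type, with class
$$a\lambda+b\,\delta_{0;\{1,2,3\}}+\sum b_{ij}\,\delta_{0;\{i,j\}}.$$
On a general fiber $E^2$ of $\EE^2$, the class of its image corresponds to the binary quadratic form $\sum b_{ij}(p_i-p_j)^2$, which must be positive semidefinite. The group $\mathrm{GL}_2(\bbZ)$ acts on $\BM_{1,3}$ by isomorphisms in codimension one \cite[Section 4.1]{CC}. By reduction of binary forms, we may thus assume that all $b_{ij}\geq0$.

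As $D$ is not a boundary divisor, it has nonnegative degree on curves moving in a boundary divisor. The curves in $\Delta_{0;\{i,j\}}$ with $E$ fixed give $b\geq b_{ij}$. The curves in $\Delta_{0;\{1,2,3\}}$ with the rational tail fixed give $a\geq b$. Extremality then forces $b=0$, so $D$ is a fiber of the $j$-map. Such a fiber is rational or birational to a quotient of an abelian surface, a contradiction.
\end{remark}

\section{Adding marked points}
\label{sec:many}

Let $n=r+4$ with $r\geq1$, and write the coordinates on $\EE^{n-1}$ as
$$(t,u,v_1,\ldots,v_r,w)=(p_2,\ldots,p_n).$$
Let $U\subset\EE^{n-1}$ be the open set where $b=(E;0,t)$ lies in $B$, and fix an admissible $l$. For $1\leq i\leq r$, define $\nu_i:\rho^{-1}(U)\to X$ by forgetting all points except $p_1,p_2,p_3,p_{i+3}$ and then applying $\sigma_{0,l}$. In coordinates,
\begin{equation}
\label{eq:nu}
\nu_i=\big(t,\ u+l(v_i-u),\ v_i+l(v_i-u)\big).
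\end{equation}

Let $Y$ be the fiber product over $B$ of $r$ copies of $T$ and the universal elliptic curve. It is smooth of dimension $n-1$. For integers $k\geq1$ and $a$, consider the proper morphism
$$h_{k,a}=\Big(f\circ\nu_1,\ \ldots,\ f\circ\nu_r,\ \ kw-au-\sum_{i=1}^rv_i\Big):\rho^{-1}(U)\to Y.$$
Let $Z=Z_{\{1,3,n\}}=\{u=w=0\}$. Near a general point $z\in Z$, the map $h_{k,a}$ descends to a morphism $\bar h_{k,a}$ on $U$. Its restriction to $Z$ is
\begin{equation}
\label{eq:onZ}
(b,v_1,\ldots,v_r)\mapsto\Big(\theta_b(v_1),\ldots,\theta_b(v_r),\ -\sum v_i\Big).
\end{equation}
In particular, the closure $Y_0$ of the image of $Z$ does not depend on $k$ or $a$.

The differential of $\bar h_{k,a}$ at $z$ with respect to $(b,v_1,\ldots,v_r,w)$ is block triangular and invertible. Hence Lemma~\ref{lem:extremal} applies and gives an extremal and rigid divisor $D_{k,a,l}\subset\BM_{1,n}$. It also follows that $u$ is a local coordinate on the fiber of $\bar h_{k,a}$ through $z$. Consequently $(b,u,v_1,\ldots,v_r)$ are local coordinates on $\rho(D_{k,a,l})$ at $z$.

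\begin{lemma}
\label{lem:base}
The map $Z\dashrightarrow\MM_{1,r+2}$ given by $(E;0,t,Mv_1,\ldots,Mv_r)$ factors rationally through $Y_0$.
\end{lemma}

\begin{proof}
Take two points of $Z$ over a general point of $Y_0$. The map \eqref{eq:onZ} to $Y_0$ is \'etale at both. So there is a local analytic isomorphism $(b,v)\mapsto(b,v')$ between neighborhoods of the two points with
$$\theta_b(v_i')=\theta_b(v_i)\quad\text{for all }i,\qquad\sum v_i'=\sum v_i.$$
By the first equations, $v_i'$ depends only on $b$ and $v_i$. Differentiating the last equation in flat coordinates gives $\partial v_i'/\partial v_i=1$. Thus $v_i'-v_i$ depends only on $b$, and translation by it preserves $\theta_b$. The translations preserving $\theta_b$ form a group whose order divides $M$. Therefore $Mv_i'=Mv_i$.
\end{proof}

\begin{theorem}
\label{thm:many}
Let $n\geq5$. If $l$, then $a$, and then $k$ are chosen sufficiently large, the extremal and rigid divisor $D_{k,a,l}\subset\BM_{1,n}$ is of general type and is not covered by curves of genus at most $g$.
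\end{theorem}

\begin{proof}
Let $V$ be a model of $D_{k,a,l}$ on which all the maps $\nu_i:V\to\BX$ are morphisms, and put $H=\sum\nu_i^*A$. The $\nu_i$ together determine $(b,u,v_1,\ldots,v_r)$, so $H$ is big.

For each $i$, Proposition~\ref{prop:log} applies to $\nu_i$ and $V\dashrightarrow Y_0$. Indeed, the image of $\nu_i$ meets $X^\circ$ because $l$ is admissible. Hypothesis (a) holds because $u$ is nonconstant on the fibers, and (b) is Lemma~\ref{lem:base}. Averaging over $i$ gives
\begin{equation}
\label{eq:H}
\frac{\epsilon}{r}H\preceq K_V+\Sigma.
\end{equation}
The number $c_0=4gr/\epsilon$ is independent of $l$, $a$ and $k$. Fix an admissible $l$ with $l^2>c_0$.

Next we compare $D_{k,a,l}$ with the fixed divisor $D_1=D_{1,0,l}$. Let $\Phi:U\to U$ replace $w$ by $kw-au$. This map is \'etale, is the identity on $Z$, and satisfies $\bar h_{k,a}=\bar h_{1,0}\circ\Phi$. So it induces a dominant map $D_{k,a,l}\dashrightarrow D_1$ compatible with the $\nu_i$. Fix a model of $D_1$ on which the $\nu_i$ are morphisms, and choose $V$ so that it maps to this model. Then $H$ is the pullback of a fixed big divisor. Hence for each rational function $\varphi$ on $D_1$ there is a constant $C(\varphi)>0$, depending only on $\varphi$, such that
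\begin{equation}
\label{eq:function}
(\varphi\circ\Phi)_\infty\preceq C(\varphi)H\quad\text{on }V.
\end{equation}

Let $w_1$ denote the last coordinate on $D_1$, so that $kw=w_1+au$ on $V$. Put $C_1=C(\phi(w_1))$, or $C_1=0$ if $w_1=0$. The point $u$ is not torsion on $D_1$, so $w_1+au$ is torsion for at most one value of $a$. Fix any other $a$ with $a^2>C_1c_0$.

Then $P=w$ is a non-torsion point of $E(\bbC(V))$. The functions $j$ and $\phi(kP)=\phi(w_1+au)$ are pulled back from functions on $D_1$ that do not depend on $k$. By \eqref{eq:function}, we have $L_k\preceq CH$ with $C$ independent of $k$. In view of \eqref{eq:H}, Proposition~\ref{prop:criterion} applies for large $k$, and $V$ is of general type.

Suppose that $V$ is covered by curves of genus at most $g$, and let $\Gamma$ be the normalization of a very general one. By Proposition~\ref{prop:criterion}, we have $H\cdot\Gamma<c_0$, and $(E,w)$ has constant moduli along $\Gamma$. Since $w$ is not torsion, this pair has no automorphisms. So $E$ and $w$ are constant over $\Gamma$, and the other coordinates are morphisms $\Gamma\to E$. For a nonconstant morphism $Q:\Gamma\to E$ we have $\deg\phi(Q)=12\deg Q$.

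From $w_1=kw-au$ and \eqref{eq:function} we get
$$a^2\deg u=\deg w_1\leq C_1c_0<a^2,$$
so $u$ is constant. Now \eqref{eq:nu} and \eqref{eq:A} give
$$l^2\deg v_i=\deg\big(u+l(v_i-u)\big)\leq\nu_i^*A\cdot\Gamma<c_0<l^2,$$
so every $v_i$ is constant. Only $t$ varies along $\Gamma$, and therefore $\Gamma\cong E$. This contradicts \eqref{eq:cover}, since a variety of general type is not covered by elliptic curves.
\end{proof}

Theorems~\ref{thm:four} and~\ref{thm:many} prove the first statement of Theorem~\ref{thm:main}. Each divisor is covered by curves of some genus, so letting $g$ grow produces infinitely many birational types. Distinct rigid irreducible divisors span distinct rays, because numerical and $\bbQ$-linear equivalence agree on $\BM_{1,n}$. This proves the second statement.

\end{document}
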